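# The No-U-Turn Sampler as a sandwich algorithm: unconditional mixing bounds and acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing mixing-time bounds for the No-U-Turn Sampler (NUTS) require a Gaussian target or a hypothesis that determines where the U-turn occurs. We remove this requirement. For every smooth target with bounded Hessian that satisfies a Poincaré inequality, leapfrog NUTS mixes from a warm start in Õ(κ) transitions, where κ is the condition number. This order is sharp. For log-concave targets, NUTS achieves the diffusive-to-ballistic speed-up whenever its orbits are long, and we verify that they are long for an explicit non-Gaussian class. For every target, biased progressive selection is at least as efficient as multinomial selection. The proofs start from Hobert and Marchev's method of comparing data augmentation algorithms through their middle steps.

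## 1. Introduction

### 1.1 The algorithm

Let $\pi\propto e^{-U}$ on $\mathbb R^d$, let $H(x,v)=U(x)+|v|^2/2$, and let $\mu\propto e^{-H}$. We use the same letter for a probability measure and its density. The leapfrog map $\Phi_s(x,v)=(x(s),v(s))$ is
$$x(s)=x+sv-\tfrac{s^2}{2}\nabla U(x),\qquad v(s)=v-\tfrac s2\big(\nabla U(x)+\nabla U(x(s))\big).$$
It preserves volume. Its inverse $\Phi_{-s}$ is its conjugate by the flip $v\mapsto-v$.

Fix a step size $h>0$ and a maximum depth $K\ge1$. For $z=(x,v)$ write $z_j=(x_j,v_j)=\Phi_h^jz$. Give the index $j$ the weight $\mu(z_j)$, and let $w(A)$ be the total weight of a set $A$ of indices.

A *stopping rule* flags certain segments $(z_a,\dots,z_b)$, $a<b$, as a measurable function of the states in the segment. The *U-turn rule* flags a segment when
$$\min\{v_a\cdot(x_b-x_a),\ v_b\cdot(x_b-x_a)\}<0.$$
The *dyadic sub-blocks* of a block of $2^j$ consecutive indices are obtained by repeated halving. A block is *admissible* if none of its proper dyadic sub-blocks is flagged.

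A NUTS transition [15, 5] from $x$ draws $v\sim\mathcal N(0,\mathrm{Id})$, sets $I=\{0\}$, and repeats the following step at most $K$ times.

> Let $I'$ be the adjacent block of size $|I|$ on a uniformly random side of $I$. If $I\cup I'$ is admissible, replace $I$ by $I\cup I'$. Otherwise stop.

The final $I$ is the *orbit*. The next position is $x_j$, with $j\in I$ chosen in one of two ways.

* **Multinomial selection** (kernel $P_K^{\rm mul}$) draws $j$ with probability proportional to its weight.
* **Biased progressive selection** (kernel $P_K^{\rm bp}$) starts with $j=0$. At each successful doubling, with probability $\min\{1,w(I')/w(I)\}$, it replaces $j$ by a weighted draw from $I'$.

A transition uses at most $\min\{2|I|,2^K\}$ gradient evaluations.

### 1.2 Previous results

NUTS is the default sampler in Stan and PyMC. Qualitative ergodicity is proved in [11, 13]. The quantitative results are as follows. In this subsection $m\,\mathrm{Id}\preceq\nabla^2U\preceq L\,\mathrm{Id}$ and $\kappa=L/m$, and $L_H=\gamma L^{3/2}$ is the Lipschitz constant of $\nabla^2U$ in Frobenius norm.

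* Bou-Rabee and Oberdörster [7] prove an $\tilde O(d^{1/4})$ gradient bound for the standard Gaussian. They ask what effect biased progressive selection has (their Problem 3). Gruffaz et al. [13] give a quantitative comparison of the two selections for the standard Gaussian.
* Oberdörster [17] asks whether NUTS achieves the diffusive-to-ballistic speed-up. For two-scale Gaussians he shows that it does when the orbits are long, and that the orbits can be short. He leaves non-Gaussian targets open.
* Balasubramanian [4] has the best non-Gaussian result. He assumes strong log-concavity, $\gamma<\infty$, and "profile separation", together with error conditions. These force the orbit, with high probability, to have one deterministic duration $T_\star$. With $a_\star=\sqrt m\,T_\star$, his transition bounds for the two selections are
$$\tilde O\big(1+a_\star^2\kappa^2(1+\gamma)^{4/3}\big)\quad\text{and}\quad\tilde O\big(1+a_\star^4\kappa^3(1+\gamma)^2\big).\tag{1}$$

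Among non-adaptive leapfrog samplers, Metropolized HMC needs $\tilde O(\kappa(1+\gamma)^{2/3}d^{1/4})$ gradients [9], and randomized durations give $\sqrt\kappa$ dependence [6]. For a kinetic Langevin scheme and strongly convex $U$, Oberdörster [18] proves the gradient bound
$$\tilde O\big((\sqrt\kappa+L_H^{1/2}m^{-3/4})\,d^{1/4}\big).\tag{2}$$

### 1.3 New results

Write $\mathcal E_P(f)=\langle f,(1-P)f\rangle_\pi$ for the Dirichlet form. Write $\mathrm{av}(f,P)\in[0,\infty]$ for the asymptotic variance of stationary ergodic averages. MALA means Metropolized HMC with one leapfrog step of size $h$.

**Theorem 1 (comparison).** *For every $C^1$ potential, every stopping rule, all $h,K$, and all $f\in L^2(\pi)$,*
$$\mathcal E_{P_K^{\rm mul}}(f)\le\mathcal E_{P_K^{\rm bp}}(f)\le2\,\mathcal E_{P_K^{\rm mul}}(f),\tag{3}$$
$$\tfrac12\mathcal E_{\rm MALA}(f)\le\mathcal E_{P_K^{\rm mul}}(f)\le\mathcal E_{P_{K+1}^{\rm mul}}(f).\tag{4}$$
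*Consequently,*
$$\mathrm{av}(f,P_K^{\rm bp})\le\mathrm{av}(f,P_K^{\rm mul})\le2\,\mathrm{av}(f,P_K^{\rm bp})+\mathrm{Var}_\pi f.$$

All the remaining results use the following assumption, which does not include convexity.

**(A)** $U\in C^\infty$, $\|\nabla^2U\|_{\rm op}\le L$, and $m\,\mathrm{Var}_\pi f\le\pi(|\nabla f|^2)$ for all smooth $f$, where $m>0$.

Set $\kappa=L/m\ge1$. We allow $L_H=\infty$. The letter $P$ denotes either NUTS kernel, with no added laziness. A law $\nu$ is *$M$-warm* if $\nu\le M\pi$. The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, are universal and may change between occurrences. Our step-size condition for a time horizon $T$ is
$$h^2\big(L+T\min\{L_H,L/h\}\big)\,\ell\sqrt{d+\ell}\le c.\tag{$S_T$}$$

**Theorem 2 (long orbits imply fast mixing).** *There is a universal $p_0>0$ with the following property. Assume (A) and take any stopping rule. Let $N$ be a power of two with $C\le N\le2^{K-1}$. Put $T=Nh$, and let $\ell\ge2+\log d$. Suppose that $(S_T)$ holds and $\nabla^2U\succeq-T^{-2}\mathrm{Id}$. Define*
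$$\sigma(x)=\mathbb P(|I|\le N\mid x),\qquad\beta=\pi\{\sigma>p_0\},\qquad\tau=C\Big(1+\frac1{mT^2}\Big).$$
*Then for every $M$-warm $\nu$ and every $n$,*
$$\chi^2(\nu P^n\,\|\,\pi)\le Me^{-n/\tau}+M^2\tau\,(\beta+Ne^{-\ell}).$$

Only a lower bound on the orbit length is needed. The length need not concentrate, and the energy error need not be controlled on the rest of the orbit.

In the setting of [4], take $T\asymp T_\star$. Under $(S_T)$, Theorem 2 replaces both bounds in (1) by $\tilde O(1+a_\star^{-2})$. At the critical length $a_\star\asymp1$, this is $\tilde O(1)$ in place of $\kappa^2$ and $\kappa^3$.

The next two results concern the U-turn rule and assume nothing about the orbits. In both, $\nu$ is $M$-warm, $0<\varepsilon\le1/2$, $h\le L^{-1/2}$, and
$$\ell=C\log\frac{d\kappa M}{\varepsilon h\sqrt L}.$$

**Theorem 3 (unconditional mixing).** *Assume (A), $(S_{L^{-1/2}})$ and $2^Kh\ge L^{-1/2}$. Then $\chi^2(\nu P^n\|\pi)\le\varepsilon^2$ whenever*
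$$n\ge C\kappa\,(1+\ell/d)\log(M/\varepsilon).$$

The bound is uniform in $K$, and Section 5.3 shows that the factor $\kappa$ is necessary. With the largest permitted $h$ and $2^Kh\asymp L^{-1/2}$, the gradient cost is
$$\tilde O\big(\kappa\min\{(1+\gamma)^{1/2}d^{1/4},\ d^{1/2}\}\big).$$

**Theorem 4 (acceleration).** *Assume (A) with $U$ convex, and let $m\le\lambda\le L$. Suppose that $u^\top\nabla^2U(x)u\le\lambda|u|^2$ for all $x$ and all $u$ in some fixed subspace of dimension at least $3d/4$. Suppose also that $d\ge C\ell$, that $(S_{\lambda^{-1/2}})$ holds, and that $2^Kh\ge\lambda^{-1/2}$. Then $\chi^2(\nu P^n\|\pi)\le\varepsilon^2$ whenever*
$$n\ge C(\lambda/m)\log(M/\varepsilon).$$

For example, take the prior $\mathcal N(0,m^{-1}\mathrm{Id})$ and a log-concave likelihood depending on at most $d/4$ linear functionals of $x$, as in high-dimensional logistic regression. Then $\lambda=m$, so the number of transitions does not depend on $\kappa$. With $2^Kh\asymp m^{-1/2}$, NUTS attains the accelerated cost (2).

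If the stopping rule never flags, then $\beta=0$. Theorem 2 therefore also gives (2) for fixed-length multinomial HMC on every convex $U$ satisfying (A), without strong convexity.

**Scope.** The transition bounds hold for all large $K$. The gradient bounds use the stated choice of $K$, because NUTS can miss U-turns and loop [7]. We analyze the algorithm as defined in [4, 7, 17], without warm-up adaptation or divergence checks.

**Method.** Hobert and Marchev [14, Theorem 3] compare chains of the form "draw latent variables, move them, return" by comparing only the middle moves. They also show that the Haar move of Liu and Wu [16] is an orthogonal projection [14, Propositions 3 and 4].

We place all NUTS kernels on one latent space. There the Haar moves of a nested family of groups are nested projections, and all the middle moves are diagonal in one basis. This reduces the analysis to blocks of a fixed length.

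For those blocks we prove a leapfrog version of the space-time Poincaré inequalities of [1, 8, 12], using a resolvent test function in the spirit of [10].

## 2. The sandwich representation

On pairs $(\zeta,i)\in\mathbb R^{2d}\times\{0,\dots,2^K-1\}$, let $\mathbb P$ have density $2^{-K}\mu(\Phi_h^i\zeta)$. By volume preservation, $z=(x,v)=\Phi_h^i\zeta$ has law $\mu$, and $i$ is uniform and independent of $z$.

Index the trajectory from $\zeta$, so that $z$ has index $i$. Use the binary digits of $i$ as the doubling directions. The successive blocks built by NUTS are then the dyadic blocks containing $i$.

Dyadic sub-blocks of admissible blocks are admissible. Hence, for each $\zeta$, the maximal admissible dyadic blocks partition $\{0,\dots,2^K-1\}$. The orbit $I$ is the part containing $i$.

Let $Jf=f(x)$, an isometry from $L^2(\pi)$ into $L^2(\mathbb P)$. Then
$$P_K^{\rm mul}=J^*\Pi J,\qquad P_K^{\rm bp}=J^*RJ,\qquad\Pi=\mathbb E[\,\cdot\mid\zeta,I],\tag{5}$$
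where $R$ fixes $(\zeta,I)$ and moves $i$ by the biased progressive kernel $R_I$. The re-rooting symmetry behind (5) is proved in [11], and the projection property of multinomial selection is noted in [4].

Resampling $i$ within its dyadic block of size $2^k$ is the Haar move for $(\mathbb Z/2)^k$ acting on the last $k$ digits. Thus $\Pi$ is a Haar move at an adaptively chosen level.

For a proper dyadic sub-block $A$ of $I$ with sibling $A'$, put $\alpha_A=\min\{1,w(A')/w(A)\}$. For a dyadic $A\subseteq I$ with halves $A_1,A_2$, put
$$\phi_A=\frac{1_{A_1}}{w(A_1)}-\frac{1_{A_2}}{w(A_2)}.$$
These weighted Haar wavelets and the constant function form an orthogonal basis of $L^2(I,w)$.

**Lemma 5.** *We have $R_I\phi_A=-\theta_A\phi_A$, where*
$$\theta_A=\frac{\min\{w(A_1),w(A_2)\}}{\max\{w(A_1),w(A_2)\}}\prod_{\substack{B\text{ dyadic}\\A\subseteq B\subsetneq I}}(1-\alpha_B)\in[0,1].$$

*Proof.* Let $I_1,I_2$ be the halves of $I$. For $i\in I_1$, the definition of the selection gives
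$$R_I(i,\cdot)=\alpha_{I_1}w(\,\cdot\mid I_2)+(1-\alpha_{I_1})R_{I_1}(i,\cdot),$$
and symmetrically for $i\in I_2$.

First let $A=I$, and assume without loss of generality that $\alpha=w(I_2)/w(I_1)\le1$. On $I_2$ we get $R_I\phi_I=1/w(I_1)=-\alpha\phi_I$. On $I_1$ we get $R_I\phi_I=-\alpha/w(I_2)+(1-\alpha)/w(I_1)=-\alpha\phi_I$.

Next let $A\subseteq I_1$; the case $A\subseteq I_2$ is symmetric. Then $\phi_A$ vanishes on $I_2$ and has weighted mean zero on $I_1$. So $R_I\phi_A$ is zero on $I_2$ and equals $(1-\alpha_{I_1})R_{I_1}\phi_A$ on $I_1$. Induction finishes the proof. ∎

**Proof of Theorem 1.** The operator $\Pi$ fixes constants on $I$ and annihilates each $\phi_A$. By Lemma 5, $R$ is self-adjoint and
$$1-\Pi\preceq1-R\preceq2(1-\Pi).$$
With (5), this proves reversibility and (3).

Realize both depths $K$ and $K+1$ on the latent space for depth $K+1$. The partition for depth $K$ refines the other, so the two projections are ordered. This gives the second inequality in (4). Since $P_1^{\rm bp}$ is MALA, the first follows from the second and from (3) with $K=1$.

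For centered $f$ and reversible $P$, the spectral theorem gives
$$\mathrm{av}(f,P)+\mathrm{Var}_\pi f=2\sup_g\{2\langle f,g\rangle-\mathcal E_P(g)\}.$$
The variance bounds now follow from (3). ∎

## 3. Typical leapfrog trajectories

Replacing $U(x)$ by $U(Tx)$ changes $(h,L,L_H,m)$ to $(h/T,T^2L,T^3L_H,T^2m)$ and preserves $(S_T)$. In Sections 3 and 4 we therefore take **$T=1$, so that $h=1/N$**. Put
$$D=d+\ell,\qquad\Lambda=\min\{L_H,L/h\},\qquad\epsilon_0=h^2(L+\Lambda)\ell\sqrt D\le c.$$
In particular $h^2L\sqrt D\le1$. Write $G=\nabla U(x)$, write $\|\cdot\|_p$ for the $L^p(\mu)$ norm, and set $\|\cdot\|=\|\cdot\|_2$.

We use two standard facts about $v\sim\mathcal N(0,\mathrm{Id})$.

* For smooth $F$ and $p\ge2$, $\|F-\mathbb EF\|_p\lesssim\sqrt p\,\|\nabla F\|_p$ (Maurey–Pisier [19]).
* For symmetric $d\times d$ matrices $A_k$ with $\sum A_k^2\preceq s^2\mathrm{Id}$, we have $\mathbb P(\|\sum v_kA_k\|_{\rm op}\ge t)\le2d\,e^{-t^2/(2s^2)}$ [20].

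**Lemma 6.**

1. *If $E$ is an orthogonal projection with $E\nabla^2U\,E\preceq\lambda\,\mathrm{Id}$ and $\lambda>0$, then $\|EG\|_p^2\le\lambda(d+p)$ for $p\ge2$.*
2. *$\|\Delta U-|G|^2\|_\ell$, $\ \|v^\top\nabla^2U\,v-|G|^2\|_\ell$ and $L^{-1/2}\|v^\top\nabla^2U\,G\|_\ell$ are all $\lesssim L\sqrt{\ell D}$.*
3. *$\big\|\,\|\nabla^3U[v]\|_{\rm op}\big\|_{2\ell}\lesssim L_H\sqrt\ell$, and $|\nabla\Delta U|\le L_H\sqrt d$.*

*Proof.* (1) The Poincaré inequality gives $\pi$ moments of all orders. Integration by parts yields
$$\pi(|EG|^p)=\pi\big(\mathrm{div}(|EG|^{p-2}EG)\big)\le\lambda(d+p)\,\pi(|EG|^{p-2}).$$
Now apply Hölder's inequality.

(2) For $|t|\le1/(2L)$, the map $x\mapsto x+tG$ is a diffeomorphism. Change variables, and use $\log(1+u)\ge u-u^2$ for $|u|\le1/2$:
$$1=\pi\big(e^{U(x)-U(x+tG)}\det(\mathrm{Id}+t\nabla^2U)\big)\ge\pi(e^{Y}),$$
where
$$Y=t(\Delta U-|G|^2)-t^2(L|G|^2/2+L^2d).$$
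Hence $\pi(Y>u)\le e^{-u}$ and $\|Y_+\|_\ell\le\ell$. Taking $t=\pm\sqrt{\ell/D}/(2L)$ and using (1) gives the first bound. The other two follow from it, from (1), and from the Maurey–Pisier inequality conditional on $x$.

(3) Let $A_k=\partial_k\nabla^2U$. For a unit vector $u$, symmetry of $\nabla^3U$ gives $u^\top\sum A_k^2u=\|\nabla^3U[u]\|_F^2\le L_H^2$. Integrate the matrix tail bound, using $\ell\ge\log(2d)$. Finally, $u\cdot\nabla\Delta U=\mathrm{tr}\,\nabla^3U[u]\le L_H\sqrt d$. ∎

Define the antisymmetric trapezoid error and its gradient:
$$\rho(x,y)=U(y)-U(x)-\tfrac12(y-x)\cdot(\nabla U(x)+\nabla U(y)),$$
$$b(x,y)=\nabla_y\rho(x,y)=\tfrac12\big[\nabla U(y)-\nabla U(x)-\nabla^2U(y)(y-x)\big].$$
Expanding the kinetic energy gives the known identity $H(\Phi_sz)-H(z)=e_s(x,x(s))$, where
$$e_s(x,y)=\rho(x,y)+\tfrac{s^2}8\big(|\nabla U(y)|^2-|\nabla U(x)|^2\big).\tag{6}$$

**Lemma 7.** *Let $W=|v|+|G|/\sqrt L$. There is a function $\Xi$ on $\mathbb R^d$ such that each of the following has $L^\ell(\mu)$ norm $\lesssim\epsilon_0$:*
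$$\xi_1=h^2LW,\qquad\xi_2=\sup_{0\le s\le h}|H(\Phi_sz)-H(z)|,\qquad\xi_3=\sup_{0\le s\le h}|b(x,x(s))|,$$
$$\xi_4=h^{-1}\big|\rho(x,x(h))-\rho(x,x(-h))\big|,$$
$$\xi_5=h^2\big||G|^2-\Xi(x)\big|,\qquad\xi_6=h\,|\Xi(x(h))-\Xi(x)|.$$

*Proof.* Lemma 6 gives $\|W\|_{2\ell}\lesssim\sqrt D$, which handles $\xi_1$.

As in [21, 9], we compare with the exact Hamiltonian flow $(\hat x_s,\hat v_s)$ from $z$, which preserves $\mu$. Put $\hat G_s=\nabla U(\hat x_s)$. For $0\le s\le h$, Grönwall's inequality gives $|\hat v_s|+|\hat G_s|/\sqrt L\lesssim W$. Therefore
$$|x(s)-x|+|\hat x_s-x|\lesssim hW,\qquad|x(s)-\hat x_s|=\Big|\int_0^s(s-t)(\hat G_t-G)\,dt\Big|\lesssim h^3LW.\tag{7}$$

*The bound on $\xi_2$.* When $|y-x|\lesssim hW$, we have $|\nabla_ye_s(x,y)|\lesssim hLW$. So (7) gives
$$|e_s(x,x(s))-e_s(x,\hat x_s)|\lesssim\xi_1^2.$$
Put $k_t=\hat v_t\cdot\hat G_t$, and let
$$Y_1=\int_0^h|\dot k_t|\,dt,\qquad Y_2=\int_0^h\Big|\frac d{dt}|\hat G_t|^2\Big|\,dt.$$
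By stationarity and Lemma 6(2), $\|Y_1\|_\ell\lesssim hL\sqrt{\ell D}$ and $\|Y_2\|_\ell\lesssim hL^{3/2}\sqrt{\ell D}$.

Since $\hat v_t=v-\int_0^t\hat G_u\,du=\hat v_s+\int_t^s\hat G_u\,du$,
$$\rho(x,\hat x_s)=\int_0^s\Big[k_t-\frac{k_0+k_s}2+\frac12\int_0^t\hat G_u\cdot\hat G_0\,du-\frac12\int_t^s\hat G_u\cdot\hat G_s\,du\Big]dt.$$
By polarization, $\hat G_u\cdot\hat G_{u'}=|G|^2+O(Y_2+h^2L^2W^2)$. The $|G|^2$ terms cancel, because $\int_0^s(2t-s)\,dt=0$. Thus $\xi_2\lesssim hY_1+h^2Y_2+\xi_1^2$, which has norm $\lesssim\epsilon_0$.

*The bound on $\xi_3$.* Let $\Omega=\sup_{0\le s\le h}\|\nabla^2U(x(s))-\nabla^2U(x)\|_{\rm op}$. Then $\Omega\le2L$, and by (7),
$$\Omega\lesssim L_Hh^3LW+\int_0^h\|\nabla^3U(\hat x_t)[\hat v_t]\|_{\rm op}\,dt.$$
Hence $\|\Omega\|_{2\ell}\lesssim h\Lambda\sqrt\ell$. We also have
$$2b(x,x(s))=\int_0^s\big[\nabla^2U(x(t))-\nabla^2U(x(s))\big]\dot x(t)\,dt.$$
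So $\xi_3\lesssim hW\Omega$, and $\|\xi_3\|_\ell\lesssim h^2\Lambda\sqrt{\ell D}$.

*The bound on $\xi_4$.* For fixed $x$, the function $\rho(x,x(h))-\rho(x,x(-h))$ is odd in $v$, so it has mean zero. Its $v$-gradient is $h[b(x,x(h))+b(x,x(-h))]$. The Maurey–Pisier inequality gives $\|\xi_4\|_\ell\lesssim\sqrt\ell\,\|\xi_3\|_\ell\lesssim\epsilon_0$.

*The bounds on $\xi_5$ and $\xi_6$.* If $\Lambda=L_H$, take $\Xi=\Delta U$. Lemma 6(2) handles $\xi_5$, and
$$|\Xi(x(h))-\Xi(x)|\lesssim L_H\sqrt d\,h^3LW+\int_0^h|\hat v_t\cdot\nabla\Delta U(\hat x_t)|\,dt.$$
Otherwise $\Lambda=L/h\ge L^{3/2}$, and we take $\Xi=|\nabla U|^2$. Then $\xi_5=0$, and
$$|\Xi(x(h))-\Xi(x)|\lesssim Y_2+h^3L^{5/2}W^2.$$
In both cases the increment has $L^\ell$ norm $\lesssim h\Lambda\sqrt{\ell D}$, which handles $\xi_6$. ∎

Interpolate the trajectory by partial leapfrog steps:
$$Z_t=(X_t,V_t)=\Phi_s\Phi_h^jz\qquad\text{for }t=jh+s,\ 0\le s\le h.$$
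The path is continuous and piecewise smooth. For each $t$, the map $z\mapsto Z_t$ is a volume-preserving bijection.

**Proposition 8.** *Let $\eta=C\epsilon_0$, with $c$ small enough that $\eta\le1/2$. There is a set $\mathcal G\subset\mathbb R^{2d}$ with the following properties.*

* **(G1)** $\mu(Z_t(\mathcal G)^c)\lesssim Ne^{-\ell}$ *for $0\le t\le1$.*
* **(G2)** $|H(Z_t)-H(z)|\le\eta$ *for $z\in\mathcal G$ and $|t|\le2$.*
* **(G3)** *For $z\in\mathcal G$ and $t\in[0,1]\setminus h\mathbb Z$,*
$$\dot X_t=V_t+a_t,\qquad\dot V_t=-\nabla U(X_t)+b_t+\nabla^2U(X_t)a'_t,$$
*where $|a_t|$, $|b_t|$ and $\sqrt L\,|a'_t|$ are at most $\eta$.*

*Proof.* Let $S$ be the set where $\xi_1,\dots,\xi_6\le C'\epsilon_0$ at both $(x,v)$ and $(x,-v)$. For a large universal $C'$, Markov's inequality gives $\mu(S^c)\le12e^{-\ell}$.

Suppose that $z_0,\dots,z_{j-1}\in S$ with $1\le j\le3N$. Let $j'$ be the largest even integer below $j$. By (6) and the antisymmetry of $\rho$,
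$$H(z_{j'})-H(z_0)=\sum_{\substack{0<i<j'\\i\text{ odd}}}\big[\rho(x_i,x_{i+1})-\rho(x_i,x_{i-1})\big]+\frac{h^2}8\big(|\nabla U(x_{j'})|^2-|\nabla U(x_0)|^2\big).$$
The sum is $O(\epsilon_0)$ by the bound on $\xi_4$. The last term is $O(\epsilon_0)$ by the bounds on $\xi_5$ and $\xi_6$. The remaining one or two steps are controlled by $\xi_2$. Hence
$$|H(z_j)-H(z_0)|\lesssim\epsilon_0.\tag{8}$$
The same argument applies backwards in time, by flip symmetry.

Let $\mathcal G_n=\{z:z_j\in S\text{ for all }|j|\le n\}$. By (8) and volume preservation, a first exit from $S$ at a given index $|j|\le3N$ has probability at most $2\mu(S^c)$. Thus $\mu(\mathcal G_{3N}^c)\lesssim Ne^{-\ell}$.

Take $\mathcal G=\mathcal G_{2N}$. Then (8) and the bound on $\xi_2$ give (G2).

For $0\le j\le N$ we have $\Phi_h^j\mathcal G\supseteq\mathcal G_{3N}$. For $0\le s\le h$ and any set $A$, we have $\mu(\Phi_sA)\le\mu(S^c)+2\mu(A)$, because $\Phi_{-s}$ changes $H$ by $O(\epsilon_0)$ on $S$. Taking $A=\mathcal G_{3N}^c$ gives (G1).

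Finally, differentiating the leapfrog formulas gives
$$\dot x(s)=v(s)+\tfrac s2\big(\nabla U(x(s))-G\big),$$
$$\dot v(s)=-\nabla U(x(s))+b(x,x(s))+\nabla^2U(x(s))\,\tfrac{s^2}4G.$$
The bounds on $\xi_1$ and $\xi_3$ give (G3). ∎

Write $\mathbb E_{\mathcal G}$ for the integral over $z\in\mathcal G$ against $\mu$. By (G2) and a change of variables, for $|t|\le2$,
$$\mathbb E_{\mathcal G}F(Z_t)=\int_{Z_t(\mathcal G)}F\,d\mu+O(\eta)\,\mu(|F|),\qquad\mathbb E_{\mathcal G}|F(Z_t)|\le2\mu(|F|).\tag{9}$$
For smooth $u$, (G3) gives $|\frac d{dt}u(X_t)|\le|V_t\cdot\nabla u(X_t)|+|\nabla u(X_t)|$. Hence, for $0\le t\le t'\le1$,
$$\mathbb E_{\mathcal G}\Big(\int_t^{t'}\Big|\frac d{ds}u(X_s)\Big|\,ds\Big)^2\lesssim(t'-t)^2\|\nabla u\|^2.\tag{10}$$

## 4. Proof of Theorem 2

Put $\delta=\beta+Ne^{-\ell}$. We prove the following weak Poincaré inequality (see [2] for this notion):
$$\mathrm{Var}_\pi f\le\tau\big(\|f\|^2-\|Pf\|^2+\delta\big)\qquad\text{whenever }|f|\le1.\tag{11}$$
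By approximation in $L^2(\pi)$, we may assume $f\in C_c^\infty$.

On the latent space, let $B$ be the dyadic block of size $N$ containing $i$, and let $\zeta_B$ be its first state. The density of $\zeta_B$ at $z$ is $N^{-1}\sum_{j=0}^{N-1}\mu(z_j)$. This is at most $2\mu(z)$ on $\mathcal G$, and (G1) gives $\mathbb P(\zeta_B\notin\mathcal G)\lesssim Ne^{-\ell}$. Define
$$\mathcal V(f)=\mathrm{Var}(f(x)\mid\zeta,B).$$

### Step 1. A test function

Let $\mathcal L=\Delta-\nabla U\cdot\nabla$. We use three standard facts [3, §3.2 and Theorem 4.7.2].

* $\mathcal L$ is self-adjoint on $L^2(\pi)$, with core $C_c^\infty$.
* Bochner's identity holds: $\|\mathcal Lg\|^2=\pi(\|\nabla^2g\|_F^2+\nabla g^\top\nabla^2U\,\nabla g)$. Since $\nabla^2U$ is bounded, it extends from the core to the domain of $\mathcal L$.
* If $\nabla^2U\succeq-\mathrm{Id}$ and $|f|\le1$, then $|\nabla e^{t\mathcal L}f|^2\le(1-e^{-2t})^{-1}$.

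Define
$$g=(1-\mathcal L)^{-1}f,\qquad r=f-g=-\mathcal Lg,\qquad Q=\|r\|^2+\|\nabla g\|^2=\langle f,r\rangle.$$
The function $g$ is smooth by elliptic regularity. From $g=\int_0^\infty e^{-t}e^{t\mathcal L}f\,dt$ we get $|r|\le2$ and $|\nabla g|\le2$. The Poincaré inequality and the spectral theorem give
$$\mathrm{Var}_\pi f\le(1+1/m)\,Q.\tag{12}$$

Each eigenvalue $y$ of $\nabla^2U$ satisfies $y^2/L\le|y|\le y+2$. Bochner's identity therefore gives
$$\pi(\|\nabla^2g\|_F^2)+L^{-1}\|\nabla^2U\,\nabla g\|^2\le2Q.\tag{13}$$

On phase space define
$$\psi=v\cdot\nabla g,\qquad\omega=v^\top\nabla^2g\,v-\nabla U\cdot\nabla g,$$
$$\Gamma=|r|+|\psi|+|\omega|+|\nabla g|+|\nabla^2g\,v|+L^{-1/2}|\nabla^2U\,\nabla g|.$$
Given $x$, the variable $\omega$ has mean $-r$ and variance $2\|\nabla^2g\|_F^2$. With (13), this yields
$$\mu(\psi^2-r\omega)=Q,\qquad\mu(r\psi)=0,\qquad\mu(\Gamma^2)\lesssim Q.\tag{14}$$
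By (G3), for $z\in\mathcal G$,
$$\Big|\frac d{dt}g(X_t)-\psi(Z_t)\Big|\le\eta\,\Gamma(Z_t),\qquad\Big|\frac d{dt}\psi(Z_t)-\omega(Z_t)\Big|\le\eta\,\Gamma(Z_t).\tag{15}$$

### Step 2. Variation along a trajectory controls $Q$

Let $\bar f(z)$ be the weighted mean of $f(x_0),\dots,f(x_{N-1})$, and set
$$\mathcal D=\mathbb E_{\mathcal G}\int_0^1(f(X_t)-\bar f)^2\,dt.$$
Put $q(t)=6t(1-t)$ and $\Psi_t=q(t)\psi(Z_t)$. Since $\Psi_0=\Psi_1=0$, integration by parts and (15) give, on $\mathcal G$,
$$\begin{aligned}-\int_0^1(f(X_t)-\bar f)\dot\Psi_t\,dt&=\int_0^1\Big[\Psi_t\frac d{dt}g(X_t)-r(X_t)\dot\Psi_t\Big]dt\\&=\int_0^1\big[\Theta_t(Z_t)+O(\eta)\Gamma(Z_t)^2\big]dt,\end{aligned}\tag{16}$$
where $\Theta_t=q(t)(\psi^2-r\omega)-q'(t)r\psi$.

By (14), $\mu(\Theta_t)=q(t)Q$ and $\mu(|\Theta_t|)\lesssim Q$. Since $|r|,|\nabla g|\le2$ and $\mu(\psi^4)=3\pi(|\nabla g|^4)$, we also have $\mu(\Theta_t^2)\lesssim Q$. So (9), (G1) and Cauchy–Schwarz give
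$$\mathbb E_{\mathcal G}\Theta_t(Z_t)=q(t)Q+O\big(\eta Q+\sqrt{\delta Q}\big).$$

Apply $\mathbb E_{\mathcal G}$ to (16). Using $\int_0^1q=1$ and $|\dot\Psi_t|\lesssim\Gamma(Z_t)$, we obtain
$$Q\lesssim\sqrt{\mathcal DQ}+\eta Q+\sqrt{\delta Q}.$$
For $\eta$ below a universal constant, this gives
$$Q\lesssim\mathcal D+\delta.\tag{17}$$

### Step 3. Passing to the grid

The formula for the density of $\zeta_B$ and (G2) give
$$\mathbb E\mathcal V(f)=\int\frac1N\sum_{j=0}^{N-1}\mu(z_j)(f(x_j)-\bar f)^2\,dz\ge\frac12\,\mathbb E_{\mathcal G}\frac1N\sum_{j=0}^{N-1}(f(x_j)-\bar f)^2.\tag{18}$$

It remains to control $f$ between grid times. Let $\mathcal D_1=\|f(x_1)-f(x_0)\|^2$. The partition into dyadic pairs refines the partition into blocks of size $N$, so
$$\mathbb E\mathcal V(f)\ge\frac12\int\frac{\mu(z_0)\mu(z_1)}{\mu(z_0)+\mu(z_1)}(f(x_1)-f(x_0))^2\,dz\ge\frac16\mathcal D_1-O(\delta).\tag{19}$$

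Let $u(x)=\mathbb E_vf(x(h))$. Jensen's inequality gives $\|f-u\|^2\le\mathcal D_1$. Gaussian integration by parts gives
$$h\nabla u(x)=\big(\mathrm{Id}-\tfrac{h^2}2\nabla^2U(x)\big)\,\mathbb E_v\big[v\,(f(x(h))-f(x))\big].$$
By Bessel's inequality, $h^2\|\nabla u\|^2\lesssim\mathcal D_1$. Now apply (9) to $(f-u)^2$ and (10) to $u$. For $t\in[jh,(j+1)h]\subseteq[0,1]$, this gives
$$\mathbb E_{\mathcal G}(f(X_t)-f(x_j))^2\lesssim\mathcal D_1.$$
Combining this with (17)–(19),
$$Q\lesssim\mathbb E\mathcal V(f)+\delta.\tag{20}$$

### Step 4. Short orbits contribute little

Let $\mathcal S=\{|I|\le N,\ \zeta_B\in\mathcal G\}$. The condition $|I|\le N$ says that the parent of $B$ is not admissible. Hence $\mathcal S$ is determined by $(\zeta,B)$.

We use $\mathcal V(f)\le2\mathcal V(r)+2\mathcal V(g)$. For the first term,
$$\mathbb E[1_{\mathcal S}\mathcal V(r)]\le\mathbb E[1_{\mathcal S}\,r(x)^2]\le\pi(\sigma r^2)\le p_0Q+4\beta.$$

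For the second, start the trajectory $Z_t$ at $\zeta_B\in\mathcal G$. By (15), for $t\in[jh,(j+1)h]$,
$$\Big|\frac d{dt}g(X_t)\Big|\le|\psi(Z_{jh})|+2\int_{jh}^{(j+1)h}\Gamma(Z_s)\,ds+\eta\,\Gamma(Z_t).$$
A variance is at most the squared oscillation, so
$$\mathcal V(g)\le\int_0^1\Big|\frac d{dt}g(X_t)\Big|^2dt\lesssim\frac1N\sum_{j=0}^{N-1}\psi(Z_{jh})^2+(h^2+\eta^2)\int_0^1\Gamma(Z_t)^2\,dt.$$
By (G2), the first term on the right is $\lesssim\mathbb E[\psi(x,v)^2\mid\zeta,B]$. Cauchy–Schwarz conditional on $x$ gives
$$\mathbb E[1_{\mathcal S}\,\psi^2]\le\pi\big(\sqrt{3\sigma}\,|\nabla g|^2\big)\lesssim\sqrt{p_0}\,Q+\beta.$$
The second term is handled by the density bound for $\zeta_B$, (9) and (14). Altogether,
$$\mathbb E[1_{\mathcal S}\mathcal V(f)]\lesssim(\sqrt{p_0}+h^2+\eta^2)\,Q+\beta.$$

Choose $p_0$, $h=1/N$ and $\eta$ below suitable universal constants. The multiple of $Q$ can then be absorbed into the left side of (20). The event $\zeta_B\notin\mathcal G$ contributes $O(\delta)$, since $\mathcal V(f)\le1$. Hence
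$$Q\lesssim\mathbb E\big[1_{\{|I|>N,\ \zeta_B\in\mathcal G\}}\mathcal V(f)\big]+\delta.\tag{21}$$

### Step 5. The sandwich comparison

Given $(\zeta,I)$, expand $Jf=\Pi Jf+\sum_Ac_A\tilde\phi_A$. Here $\tilde\phi_A$ is the wavelet normalized in $L^2(w(\cdot\mid I))$. For multinomial selection put $\theta_A=0$. Since $J^*$ is a contraction, (5) and Lemma 5 give
$$\|f\|^2-\|Pf\|^2\ge\mathbb E\sum_A(1-\theta_A^2)\,c_A^2.$$

Let $B_0\subsetneq I$ be a dyadic block of size $N$ whose first state lies in $\mathcal G$. Property (G2) covers both $B_0$ and its sibling, so $\alpha_{B_0}\ge e^{-2\eta}\ge e^{-1}$. By Lemma 5, $1-\theta_A^2\ge e^{-1}$ for all $A\subseteq B_0$.

Moreover, $\sum_{A\subseteq B_0}c_A^2$ equals $w(B_0)/w(I)$ times the weighted variance of $f$ on $B_0$. Summing over these blocks and discarding the other terms gives
$$\|f\|^2-\|Pf\|^2\ge e^{-1}\,\mathbb E\big[1_{\{|I|>N,\ \zeta_B\in\mathcal G\}}\mathcal V(f)\big].$$
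With (12) and (21), this proves (11).

### Step 6. Iteration

Let $f_0=M^{-1}d\nu/d\pi$ and $s_n=\mathrm{Var}_\pi(P^nf_0)$. Since $0\le P^nf_0\le1$, inequality (11) gives $s_{n+1}\le(1-1/\tau)s_n+\delta$. Thus $s_n\le e^{-n/\tau}s_0+\tau\delta$. By reversibility $\chi^2(\nu P^n\|\pi)=M^2s_n$, and $M^2s_0\le M$. This proves Theorem 2. ∎

## 5. Orbit lengths under the U-turn rule

We return to the original units. Call the following vectors the *velocities*:

* $v_j$, for $|j|\le2N$;
* $v_j-\frac h2\nabla U(x_j)=(x_{j+1}-x_j)/h$, for $-2N\le j<2N$.

If all velocities have pairwise positive inner products, no segment in $[-2N,2N]$ is flagged. In that case $|I|\ge2N$.

By (G1) and (9), a property that fails with $\mu$-probability $O(e^{-\ell})$ holds at all $z_j$, $|j|\le2N$, outside an event of probability $O(Ne^{-\ell})$. We call events of that size *negligible*.

Take $E$ and $\lambda$ as in Lemma 6(1). By Markov's inequality, outside a negligible event, $|E\nabla U(x_j)|\le e\sqrt{\lambda D}$ for all $|j|\le2N$. Then every velocity $u$ satisfies
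$$|E(u-v)|\le2eT\sqrt{\lambda D}.\tag{22}$$

### 5.1 Proof of Theorem 3

Choose a universal $c_1\le1/2$ such that $\mathbb P(|v|\le4ec_1\sqrt d)\le p_0/2$ for all $d$. This is possible by the Chernoff bound $\mathbb P(|v|\le t\sqrt d)\le(t\sqrt e)^d$.

Let $T_0=c_1\sqrt{d/(LD)}$. The step-size condition gives
$$(T_0/h)^2\ge\frac{c_1^2\,d\ell}{c\sqrt D}\ge\frac{c_1^2}{c}.$$
For small $c$ there is therefore a power of two $N\ge C$ with $T=Nh\in[T_0/2,T_0]$. Since $2T\le L^{-1/2}$, the depth, step-size and curvature hypotheses of Theorem 2 all hold.

Apply (22) with $E=\mathrm{Id}$ and $\lambda=L$. If $|v|>4ec_1\sqrt d$, every velocity lies within $|v|/2$ of $v$. It then makes an angle of at most $30^\circ$ with $v$, so all pairwise inner products are positive.

Thus $\sigma(x)\le p_0/2+\mathbb P(\mathcal B\mid x)$ for a negligible event $\mathcal B$. Markov's inequality gives $\beta\lesssim Ne^{-\ell}$.

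Finally, $\tau\lesssim\kappa(1+\ell/d)$ and $N\le1/(h\sqrt L)$. The choices of $n$ and $\ell$ make each term in Theorem 2 at most $\varepsilon^2/2$. ∎

### 5.2 Proof of Theorem 4

Let $E$ be the projection onto the given subspace. Choose a power of two $N$ with $T\sqrt\lambda\in[1/400,1/200]$. The hypotheses of Theorem 2 hold: $U$ is convex, and $h^2\lambda\le c$ gives $N\ge C$.

Since $d\ge C\ell$, Gaussian concentration and Lemma 6(1) show that, outside a negligible event, for all $|j|\le2N$,
$$|Ev_j|\ge0.85\sqrt d,\qquad|(\mathrm{Id}-E)v_j|\le0.55\sqrt d,\qquad h|\nabla U(x_j)|\le0.1\sqrt d.$$
Every velocity $u$ then satisfies $|Eu|\ge0.8\sqrt d$ and $|(\mathrm{Id}-E)u|\le0.6\sqrt d$. By (22) and $D\le2d$, any two velocities satisfy $|E(u-u')|\le0.08\sqrt d$. Hence
$$u\cdot u'\ge(0.8\cdot0.72-0.36)\,d>0.$$
So $\beta\lesssim Ne^{-\ell}$. Now $\tau\lesssim\lambda/m$ and $N\le\sqrt\kappa/(h\sqrt L)$, and we conclude as in Section 5.1. ∎

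### 5.3 Sharpness

Assume (A), $(S_T)$ and $N\le2^{K-1}$. On the event $\{|I|\le N\}$, the orbits refine the block $B$. So (3), (5) and (10) give, for smooth $f$ with $|f|\le1$,
$$\mathcal E_P(f)\le2\,\mathbb E\mathcal V(f)+2\,\mathbb P(|I|>N)\lesssim T^2\|\nabla f\|^2+\mathbb P(|I|>N)+Ne^{-\ell}.\tag{23}$$
Thus, when orbits have duration of order $T\le m^{-1/2}$ and $m$ is the optimal Poincaré constant, the rate $mT^2$ is the correct one up to these additive errors.

We now show that Theorem 3 needs the factor $\kappa$, however large $K$ is. We use a two-scale Gaussian, as in [17]. Fix $\kappa$, take $\pi=\mathcal N(0,\mathrm{diag}(\kappa,1,\dots,1))$, and let $d\to\infty$. Choose a power of two $N\asymp d$, and set $h=4/(N-1)$ and $\ell=3\log d$. Then $(S_T)$ holds for large $d$.

Leapfrog acts linearly on each coordinate and converges to the exact flow as $h\to0$. By the law of large numbers,
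$$v_0\cdot(x_{N-1}-x_0)/d\to\sin4<0\qquad\text{in }\mu\text{-probability}.$$
The density of $\zeta_B$ is at most $2\mu$ on $\mathcal G$, so $B$ is flagged with probability tending to one. Hence $\mathbb P(|I|>N)\to0$, uniformly in $K$.

Let $f(x)=\sin(x^{(1)}/\sqrt\kappa)$, where $x^{(1)}$ is the first coordinate. By (23), $\mathcal E_P(f)\le C/\kappa$ for large $d$. The law $\nu=(1+f)\pi$ is $2$-warm. Since $1-y^n\le n(1-y)$ on $[-1,1]$,
$$\nu P^n(f)-\pi(f)=\langle f,P^nf\rangle\ge\|f\|^2-n\,\mathcal E_P(f)\ge0.4-Cn/\kappa.$$
Both versions of NUTS therefore need $\Omega(\kappa)$ transitions on this target.

## References

1. D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack. Variational methods for the kinetic Fokker–Planck equation. *Anal. PDE* 17 (2024).
2. C. Andrieu, A. Lee, S. Power, A. Q. Wang. Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* 50 (2022).
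3. D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.
4. K. Balasubramanian. A profile-separation framework for quantitative convergence of No-U-Turn samplers. arXiv:2608.06336.
5. M. Betancourt. A conceptual introduction to Hamiltonian Monte Carlo. arXiv:1701.02434.
6. N. Bou-Rabee. Breaking resonance: square-root acceleration for Metropolis-adjusted randomized Hamiltonian Monte Carlo. arXiv:2611.32322.
7. N. Bou-Rabee, S. Oberdörster. Mixing of the No-U-Turn Sampler and the geometry of Gaussian concentration. arXiv:2410.06978.
8. Y. Cao, J. Lu, L. Wang. On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics. *Arch. Ration. Mech. Anal.* 247 (2023).
9. Y. Chen, K. Gatmiry, M. Jiang. When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm? arXiv:2304.04724.
10. J. Dolbeault, C. Mouhot, C. Schmeiser. Hypocoercivity for linear kinetic equations conserving mass. *Trans. Amer. Math. Soc.* 367 (2015).
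11. A. Durmus, S. Gruffaz, M. Kailas, E. Saksman, M. Vihola. On the convergence of dynamic implementations of Hamiltonian Monte Carlo and No U-Turn samplers. arXiv:2307.03460.
12. A. Eberle, F. Lörler. Non-reversible lifts of reversible diffusion processes and relaxation times. *Probab. Theory Related Fields* (2024).
13. S. Gruffaz, K. Kim, F. Guehtar, H. Duval-Decaix, P. Trautmann. A theoretical comparison of No-U-Turn Sampler variants. arXiv:2603.18640.
14. J. P. Hobert, D. Marchev. A theoretical comparison of the data augmentation, marginal augmentation and PX-DA algorithms. *Ann. Statist.* 36 (2008).
15. M. D. Hoffman, A. Gelman. The No-U-Turn Sampler. *J. Mach. Learn. Res.* 15 (2014).
16. J. S. Liu, Y. N. Wu. Parameter expansion for data augmentation. *J. Amer. Statist. Assoc.* 94 (1999).
17. S. Oberdörster. On accelerated mixing of the No-U-turn Sampler. arXiv:2507.13259.
18. S. Oberdörster. High-probability uniform mixing via Dobrushin contraction and accelerated Hamiltonian Monte Carlo. arXiv:2611.21305.
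19. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206, Springer, 1986.
20. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
21. K. Wu, S. Schmidler, Y. Chen. Minimax mixing time of the Metropolis-adjusted Langevin algorithm for log-concave sampling. *J. Mach. Learn. Res.* 23 (2022).
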